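\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\BK}{\mathcal{K}}

\title{Majorana CP phase in one-zero seesaw textures\\ and its sign reversal in leptogenesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the minimal seesaw model with one texture zero, the baryon asymmetry constrains the Majorana CP phase $\phi$. We study this constraint for general mixing with the density matrix equation, which connects the one-flavor and two-flavor regimes. We solve its washout dynamics in closed form near freeze-out and obtain the asymmetry at large decay parameter $K$ for every decoherence rate $\Lambda$. If the lighter heavy neutrino is initially underabundant, the usual $1/(K\ln K)$ term is accompanied by a term proportional to $-K^{-1/3-\lambda}(\ln K)^{-5\lambda/2}$. Here $\lambda=2p(1-p)\Lambda$, and $p$ is the $\tau$ branching ratio. In this limit the asymmetry changes sign at the heavy neutrino mass $M_1=3p(1-p)M_\tau$, where $M_\tau\simeq5.9\times10^{11}$ GeV. For $p=1/2$ the asymmetry is exactly the total CP asymmetry times one efficiency factor. We prove that this factor is positive for $\Lambda\ge2$ and all $K\ge12$, and negative for $\Lambda=1/8$, zero initial abundance and all $K\ge80$. For a normal hierarchy consistent with data, every phase in $-2.80\le\phi\le-2.70$ [rad] then reproduces the observed asymmetry for some $M_1$, although both the one-flavor and the two-flavor approximations exclude these phases.
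\end{abstract}

\section{Introduction}

Oscillation experiments have measured two neutrino mass splittings and three mixing angles. For the normal ordering, a global fit gives \cite{NuFIT}
\begin{gather}
\Delta m^2_{21}=(7.49\pm0.19)\times10^{-5}\,{\rm eV}^2,\qquad
\Delta m^2_{31}=2.513^{+0.021}_{-0.019}\times10^{-3}\,{\rm eV}^2,\nonumber\\
\sin^2\theta_{12}=0.308^{+0.012}_{-0.011},\quad
\sin^2\theta_{23}=0.470^{+0.017}_{-0.013},\quad
\sin^2\theta_{13}=0.02215^{+0.00056}_{-0.00058}.
\label{data}
\end{gather}
Oscillations are blind to Majorana CP phases, but leptogenesis \cite{FY} can constrain them. In the seesaw model with two heavy neutrinos \cite{FGY,XZ}, one zero in the Dirac mass matrix expresses the CP asymmetry through low-energy parameters and the heavy masses \cite{IR,reconstruction}.

Kitabayashi and Yasu\`e \cite{KY} used this relation to estimate $0.69\lesssim|\phi|\lesssim0.92$ [rad] for the single Majorana phase. They assumed bi-pair mixing, for which $\theta_{13}=0$, a lighter heavy mass $M_1=5\times10^{10}$ GeV, and a one-flavor dilution factor. A nonzero $\theta_{13}$ was added in Ref.~\cite{modified}. The size of $\phi$ in such estimates depends on the unknown $M_1$. The prediction that does not depend on $M_1$ is the sign of $\sin\phi$, as found by Ibarra and Ross \cite{IR}. Links of this type have also been studied with fully decohered flavors \cite{flavor}.

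Between these two regimes one needs a density matrix equation \cite{DR,BDJM}. Its solutions can change sign as $M_1$ varies \cite{MPPT}. Granelli, Moffat and Petcov \cite{GMP} traced this to strong washout with zero initial abundance. They studied in detail the case where only the low-energy phases violate CP, so that the total CP asymmetry vanishes. As they note, their general argument does not determine the mass at which the sign changes. Partially equilibrated spectators have a similar effect \cite{GKT}. Recently, Wang and Zhao \cite{WZ} scanned one-zero textures numerically with the density matrix equation and found allowed regions that depend on the initial abundance.

In this paper we treat the problem analytically. We find the asymmetry at strong washout for any decoherence rate, with its exact coefficients, and this determines the mass at which the sign changes. We then prove inequalities that hold at realistic washout. They give a range of $M_1$ in which the sign of $\sin\phi$ is fixed. They also give an allowed interval of $\phi$ with the opposite sign, in a case where every flavor asymmetry is a positive multiple of the total one. All results refer to the standard kinetic equation, Eq.~(\ref{DME}).

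Section \ref{sec:texture} collects the formulas for one-zero textures. Section \ref{sec:lepto} analyzes the kinetic equation and applies the results to $\phi$. Section \ref{sec:summary} summarizes them and discusses their limits.

\section{One-zero textures}\label{sec:texture}

The formulas of this section are known \cite{XZ,IR,reconstruction}. We derive them to fix our conventions.

\subsection{Texture}

Let the charged lepton and heavy neutrino mass matrices be diagonal, with $M_1\ll M_2$. Write the Dirac mass matrix as $m_D=(\sqrt{M_1}\,a,\sqrt{M_2}\,b)$, where $a$ and $b$ are flavor vectors. Up to an irrelevant sign,
\begin{equation}
M_\nu=aa^T+bb^T=m_iU_iU_i^T+m_jU_jU_j^T .
\end{equation}
Here $U_i$ is a column of the mixing matrix, and $(i,j)=(2,3)$ or $(1,2)$ for the normal or inverted hierarchy.

Suppose $a_\gamma=0$ and $M_{\gamma\gamma}\ne0$. Column $\gamma$ of $M_\nu$ then equals $b_\gamma b$, which fixes $b$ and hence $a$ up to signs:
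\begin{equation}
a=\sqrt{\frac{m_im_j}{M_{\gamma\gamma}}}\,(U_{\gamma j}U_i-U_{\gamma i}U_j),\qquad
b=\frac{m_iU_{\gamma i}U_i+m_jU_{\gamma j}U_j}{\sqrt{M_{\gamma\gamma}}}.
\label{ab}
\end{equation}
For $b_\gamma=0$ the two vectors are exchanged.

\subsection{Phase structure}

Define $V_i=|U_{\gamma i}|^2$ and the rephasing-invariant Majorana phase $\phi=\arg(U_{\gamma j}^2U_{\gamma i}^{*2})$. Then $|M_{\gamma\gamma}|=|V_im_i+V_jm_je^{i\phi}|$. For $\theta_{13}=0$ and $\gamma=\mu,\tau$, this is the phase of Ref.~\cite{KY}.

The CP asymmetry matrix and the decay parameter are \cite{BDJM,BDP}
\begin{equation}
\mathcal{E}=\frac{3iM_1}{32\pi v^2|a|^2}\left[(b^\dagger a)\,ab^\dagger-(a^\dagger b)\,ba^\dagger\right],\qquad
K=\frac{|a|^2}{m_*},
\label{CPmatrix}
\end{equation}
with $v=174$ GeV and $m_*=1.08$ meV. Equation (\ref{ab}) gives
\[
a^\dagger b=\sqrt{m_im_j}\,(m_iU_{\gamma i}U^*_{\gamma j}-m_jU^*_{\gamma i}U_{\gamma j})/|M_{\gamma\gamma}|.
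\]
The total CP asymmetry is therefore
\begin{equation}
\epsilon={\rm Tr}\,\mathcal{E}=\frac{3M_1m_*}{16\pi v^2}\,FK\sin\phi ,
\label{eps}
\end{equation}
where
\begin{align}
K&=\frac{m_im_j(V_i+V_j)}{m_*|M_{\gamma\gamma}|},&
F&=\frac{(m_j^2-m_i^2)V_iV_j}{m_im_j(V_i+V_j)^2}&&(a_\gamma=0),\label{KFa}\\
K&=\frac{V_im_i^2+V_jm_j^2}{m_*|M_{\gamma\gamma}|},&
F&=-\frac{m_im_j(m_j^2-m_i^2)V_iV_j}{(V_im_i^2+V_jm_j^2)^2}&&(b_\gamma=0).
\end{align}

\section{Leptogenesis}\label{sec:lepto}

\subsection{Density matrix equation}

Let $z=M_1/T$, and let a prime denote $d/dz$. The abundance $N$ of the lighter heavy neutrino and the asymmetry matrix $\mathcal{N}$ obey \cite{BDJM,GMP}
\begin{equation}
N'=-D(N-E)\equiv-S,\qquad
\mathcal{N}'=\mathcal{E}S-\frac W2\{P,\mathcal{N}\}-\Lambda[P_\tau,[P_\tau,\mathcal{N}]] ,
\label{DME}
\end{equation}
with $N(0)=N_0\in[0,1]$ and $\mathcal{N}(0)=0$. The matrices $P$ and $P_\tau$ project on $a$ and on the $\tau$ flavor. The decoherence rate is $\Lambda=M_\tau/M_1$, with $M_\tau=5.9\times10^{11}$ GeV \cite{GMP}. In terms of modified Bessel functions,
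\begin{equation}
E=\tfrac12z^2\BK_2,\qquad \rho=\BK_1/\BK_2,\qquad D=Kz\rho,\qquad W=\tfrac12DE=\tfrac14Kz^3\BK_1 .
\end{equation}
The baryon-photon ratio is $\eta_B=0.96\times10^{-2}N_{B-L}$, where $N_{B-L}={\rm Tr}\,\mathcal{N}(\infty)$ \cite{BDP}.

\medskip\noindent{\bf Rates:}
Put $u=\int_0^zD$, $\omega=\int_0^zW$ and $w=\int_z^\infty W$. We use the standard facts that $\BK_0/\BK_1$ and $\rho$ increase, that $1-1/(2z)<\BK_0/\BK_1<1$, and that $z\BK_1$ decreases from 1. Since $\rho=z/(2+z\BK_0/\BK_1)$, they give
\begin{equation}
\frac z{z+2}<\rho<\frac z{z+3/2},\qquad \frac{D'}D\le\frac2z,\qquad
-E'=\rho E=\frac{2W}{Kz}\le\frac z2,\qquad u\ge2\omega .
\label{rates}
\end{equation}
The function $W'/W=2/z-\BK_0/\BK_1$ decreases to $-1$. Hence $W$ and $w$ are log-concave, and $W/w$ increases to 1. With Table \ref{tab} we also have
\begin{equation}
W\ge0.15\,K\min(z,1)^2\qquad(z\le4).
\label{Wlow}
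\end{equation}

The ratio $\sigma=S/W=2(N/E-1)$ obeys $\sigma'=\rho[2-(Kz-1)\sigma]$. For $K\ge80$ and $z\ge1$, a subsolution and a supersolution are
\begin{equation}
\frac2{Kz}\qquad{\rm and}\qquad\bar\sigma=\frac2{Kz}+\frac{10}{K^2z^2}.
\label{sigma}
\end{equation}
The second claim amounts to $\rho z[4-5/(Kz)]\ge1+10/(Kz)$, which holds because $\rho>1/3$. Any excursion of $\sigma$ outside these bounds decays at least as fast as $e^{-(K-1)(z-1)/3}$.

\begin{table}[t]
\centering
\begin{tabular}{c|ccccc}
$z$&$1/2$&$1$&$2$&$9$&$10$\\\hline
$\BK_0$&0.92442&0.42102&0.11389&$5.0881\times10^{-5}$&$1.77801\times10^{-5}$\\
$\BK_1$&1.65644&0.60191&0.13987&$5.3637\times10^{-5}$&$1.86488\times10^{-5}$
\end{tabular}
\caption{Tabulated Bessel functions \cite{AS}. We also use $z^3\BK_1=0.9362$, $1.0842$, $0.7989$ and $0.0795$ at $z=3/2$, $3$, $4$ and $8$.}
\label{tab}
\end{table}

\medskip\noindent{\bf One flavor:}
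Let $n_s$ solve $n_s'=S-sWn_s$ with $n_s(0)=0$. Integration by parts gives
\begin{equation}
n_s=-N+N_0e^{-s\omega}+s\int_0^zN(t)W(t)\,e^{-s[\omega(z)-\omega(t)]}dt .
\label{ns}
\end{equation}
Thus $n_s\le1$ and $n_s(\infty)>0$. Put $p=|a_\tau|^2/|a|^2$, $q=1-p$, $\epsilon_\tau=\mathcal{E}_{\tau\tau}$ and $\epsilon_o=\epsilon-\epsilon_\tau$. The one-flavor approximation is $N_{B-L}=\epsilon\,n_1(\infty)$, and it is exact if $pq=0$. The two-flavor approximation is $\epsilon_\tau n_p(\infty)+\epsilon_on_q(\infty)$. In both, every efficiency factor is positive.

\medskip\noindent{\bf Reduction:}
Let $0<p<1$. Take one basis vector along $\tau$ and one along $(a_e,a_\mu,0)$, with phases such that $a/|a|=c=(\sqrt p,\sqrt q)$. The third direction decouples, and its diagonal entry has no source.

The real part of the remaining $2\times2$ block obeys a closed equation. By Eq.~(\ref{CPmatrix}), its source is $(cf^T+fc^T)S/2$ with $f=(\epsilon_\tau/\sqrt p,\epsilon_o/\sqrt q)$. As in Refs.~\cite{BDJM,Kitabayashi}, we decompose it along $c$ and $c_\perp=(\sqrt q,-\sqrt p)$. Define
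\begin{gather}
A=\mathcal{N}_{cc},\qquad B=\frac{q-p}{\sqrt{pq}}\,{\rm Re}\,\mathcal{N}_{c\perp},\qquad C=\mathcal{N}_{\perp\perp},\qquad J=A+B-C,\nonumber\\
\lambda=2pq\Lambda,\qquad \nu=(q-p)^2\Lambda=\Lambda-2\lambda,\qquad
\hat\epsilon=\frac{q-p}2\left(\frac{\epsilon_\tau}p-\frac{\epsilon_o}q\right).
\end{gather}
The off-diagonal entry damped by $\Lambda$ has real part $\sqrt{pq}\,J$. Equation (\ref{DME}) becomes
\begin{equation}
A'=\epsilon S-WA-\lambda J,\qquad B'=\hat\epsilon S-\tfrac12WB-\nu J,\qquad C'=\lambda J .
\end{equation}

Introduce the adjoint system
\begin{equation}
k'=Wk-h,\qquad g'=\tfrac12Wg-h,\qquad y'=h,\qquad h\equiv\lambda(y-k)-\nu g,
\label{adj}
\end{equation}
with $k=y=1$ and $g=0$ at $z=\infty$. Then $(kA+gB+yC)'=(\epsilon k+\hat\epsilon g)S$. Differentiating $n_1k$ and $n_{1/2}g$ as well, we obtain
\begin{gather}
N_{B-L}=\epsilon\kappa+\hat\epsilon\hat\kappa,\label{master}\\
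\kappa=\int_0^\infty Sk\,dz=n_1(\infty)+\int_0^\infty n_1h\,dz,\qquad
\hat\kappa=\int_0^\infty Sg\,dz=\int_0^\infty n_{1/2}h\,dz .
\label{kappa}
\end{gather}
For $p=1/2$ we have $\hat\epsilon=0$. Statements about $g$ and $\hat\kappa$ below are needed, and made, only for $p\ne1/2$.

From Eq.~(\ref{adj}),
\begin{equation}
h'=\Lambda h-W(\lambda k+\tfrac12\nu g).
\label{h}
\end{equation}
Integrated toward smaller $z$, the system for $(k,g,h)$ has nonnegative off-diagonal coefficients. Hence $k\ge e^{-w}$, $g\ge0$, $h\ge0$ and $0<y\le1$. The ratio $r=(\lambda k+\nu g)/(\lambda y)$ therefore satisfies
\begin{equation}
h=y'=\lambda(1-r)y,\qquad e^{-w}\le r\le\min\left(1,\frac{2\Lambda+2}W\right).
\label{r}
\end{equation}
To see the last bound, put $\bar r=(2\Lambda+2)/W$. Equation (\ref{adj}) gives $r'\ge Wr/2-\Lambda$, and $W'/W>-1$ gives $\bar r'\le\bar r$. Wherever $r>\bar r$, we thus have $r'>1>\bar r'$. The inequality $r>\bar r$ would then persist to $z=\infty$, where $\bar r$ diverges. This is impossible.

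Equation (\ref{r}) quantifies the Zeno effect discussed in Ref.~\cite{BDR}. An asymmetry stored orthogonally to $a$ is lost at a rate no greater than $\lambda$, however large $W$ is.

\subsection{Exact solution near freeze-out}

At large $K$, freeze-out occurs where $W/w\to1$. We therefore solve Eq.~(\ref{adj}) for $W=w\propto e^{-z}$. On $0<x<1$, define
\begin{equation}
\mu(x)=\frac{\Gamma(\frac{1+\Lambda}2)}{\Gamma(\lambda)\,\Gamma(\frac{1+\nu}2)}\,[4x(1-x)]^\lambda\,|1-2x|^\nu .
\end{equation}
The solution is
\begin{equation}
(y,\;k,\;g,\;h)=\int_0^1\left(\frac1x,\;\frac1{1-x},\;\frac1{\frac12-x},\;w\right)\mu(x)\,e^{-xw}dx .
\label{exact}
\end{equation}
The three differential equations follow at once from $(e^{-xw})'=xwe^{-xw}$. The definition of $h$ holds because
\[
\lambda(y-k)-\nu g=\int_0^1\frac{d\mu}{dx}\,e^{-xw}dx=w\int_0^1\mu\,e^{-xw}dx .
\]
At $w=0$, the symmetry $x\to1-x$ gives $g=0$ and $k=y=\frac12\int\mu\,dx/[x(1-x)]$. In the variable $(1-2x)^2$ this is a beta integral equal to 1.

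For large $w$ the endpoint $x=0$ dominates, so that
\begin{equation}
y\sim\mathcal{A}\,w^{-\lambda},\qquad
\mathcal{A}=4^\lambda\,\frac{\Gamma(\frac{1+\Lambda}2)}{\Gamma(\frac{1+\nu}2)} .
\label{amp}
\end{equation}

\subsection{Strong washout}

We return to the Bessel rates and let $K\to\infty$ at fixed $p$ and $\Lambda>0$. Define $z_K$ by $w(z_K)=1$, so that $e^{z_K}\sim\sqrt{\pi/32}\,K(\ln K)^{5/2}$.

\medskip\noindent{\bf Survival factor:}
Fix $w_1\ge1$ and let $w(z_1)=w_1$. On $0<w\le w_1$, the ratio $W/w$ tends to 1 uniformly. In the variable $w$, Eq.~(\ref{h}) reads $dh/dw=\lambda k+\nu g/2-\Lambda h/W$, which gives $0\le h\le\lambda w$.

The singular term in this equation is a damping. The deviation of $h/w$ from Eq.~(\ref{exact}) is therefore bounded by a constant times the largest deviation of $k$, $g$ and $w/W$ on $(0,w)$. Gronwall's inequality then shows that the solution converges to Eq.~(\ref{exact}) on $w\le w_1$. Also $z_K-z_1\to\ln w_1$.

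For $z\ge1$, the ratio $W/w$ is bounded below. Equations (\ref{Wlow}) and (\ref{r}) thus give $\int_0^{z_1}r\,dz=O(K^{-1/2})+O(1/w_1)$. We integrate $y'=\lambda(1-r)y$, let $K\to\infty$, and then let $w_1\to\infty$. This yields
\begin{equation}
y(z)=\mathcal{A}\,e^{-\lambda(z_K-z)}[1+o(1)]\qquad\mbox{uniformly for }z\le1 .
\label{survival}
\end{equation}
With $w_1=1$, the same estimate gives $y=O(e^{-\lambda(z_K-z)})$ for all $z\le z_K$.

By linearity, $S=S_{\rm th}-(1-N_0)De^{-u}$, where $S_{\rm th}\ge0$ is the source for $N_0=1$. We treat the two terms separately.

\medskip\noindent{\bf Thermal source:}
By Eq.~(\ref{adj}), the positive measures $Wk\,dz$ and $Wg\,dz$ have masses $2-k(0)-y(0)$ and $2-2g(0)-2y(0)$. Both masses tend to 2. By Eq.~(\ref{r}), both densities are $O(e^{-\lambda(z_K-z)})$ below $z_K$ and $O(w)$ above it. The measures are thus concentrated near $z_K$, with exponential tails.

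For $z\ge2$, Eq.~(\ref{sigma}) gives $S_{\rm th}/W=2[1+o(1)]/(Kz)$ uniformly. This range therefore contributes $4[1+o(1)]/(Kz_K)$ to each of $\kappa$ and $\hat\kappa$.

For $z\le2$, both $k$ and $g$ are $O(K^{-\lambda})\min(1,1/W)$. The function $\min(1,1/W)$ is nonincreasing there, and $\int_0^zS_{\rm th}\le1-E$. For an upper bound we may thus replace $S_{\rm th}$ by $-E'$. By Eq.~(\ref{rates}), the result is $O(K^{-1-\lambda}\ln K)$, which is negligible.

\medskip\noindent{\bf Initial deficit:}
For the source $De^{-u}$, the inequality $u\ge2\omega$ gives $0\le n_s\le2e^{-\omega/2}$ for $s=1$ and $1/2$. In Eq.~(\ref{kappa}), the term $n_1(\infty)$ and the range $z>1$ are then exponentially small in $K$.

For $z\le1$, put $z=\ell t$ with $\ell=(6/K)^{1/3}$. At fixed $t>0$ we have $u\to t^3$, $\omega\to t^3/2$, $r\to0$ and
\[
n_s\to\frac{e^{-st^3/2}-e^{-t^3}}{1-s/2}.
\]
Equation (\ref{Wlow}) justifies dominated convergence. The integrals over $t$ for $s=1$ and $1/2$ are
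\begin{equation}
c_1=2(2^{1/3}-1)\Gamma(\tfrac43)=0.4642\ldots,\qquad
c_2=\tfrac43(4^{1/3}-1)\Gamma(\tfrac43)=0.6993\ldots
\end{equation}
Together with Eq.~(\ref{survival}), this proves the following.

\medskip\noindent{\bf Result 1.}
{\it Fix $0<p<1$, $\Lambda>0$, $N_0$, $\epsilon$ and $\hat\epsilon$. As $K\to\infty$,}
\begin{equation}
N_{B-L}=\frac{4(\epsilon+\hat\epsilon)+o(1)}{K\ln K}-(1-N_0)\,[c_1\epsilon+c_2\hat\epsilon+o(1)]\,R ,
\label{result1}
\end{equation}
{\it where}
\begin{equation}
R=\lambda\,\frac{\Gamma(\frac{1+\Lambda}2)}{\Gamma(\frac{1+\nu}2)}\left(\frac6K\right)^{1/3}
\left[\frac{16\sqrt{2/\pi}}{K(\ln K)^{5/2}}\right]^\lambda .
\end{equation}

Since $2(\epsilon+\hat\epsilon)=\epsilon_\tau/p+\epsilon_o/q$, the first term is the familiar two-flavor result. For $N_0<1$ and nonzero coefficients, the second term dominates exactly when $\lambda<2/3$, that is, when
\begin{equation}
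M_1>M_c=3p(1-p)M_\tau .
\label{Mc}
\end{equation}
The two terms have opposite signs unless $-1\le\hat\epsilon/\epsilon\le-c_1/c_2$. Outside this interval, $\eta_B$ has by continuity a zero in $M_1$ that tends to $M_c$.

This covers $\epsilon=0$, $\hat\epsilon\ne0$, which is the case studied in Ref.~\cite{GMP}. It also covers every case in which $\epsilon_\tau$ and $\epsilon_o$ have the same sign, because then $\hat\epsilon/\epsilon>-1/2$.

The data do not allow $K$ to be arbitrarily large, so we next derive inequalities at finite $K$.

\subsection{Finite washout: preserved sign}

We first show that $S<N$ for all $z>0$ when $K\ge12$. This holds near $z=0$. At a first point with $S=N$, we would have $(D-1)N=DE$ and
\begin{equation}
(N-S)'=N\left[(D-1)(1-\rho)-D'/D\right].
\label{touch}
\end{equation}
For $z\le1$, the bound $N\le1$ implies $D-1\ge E/(1-E)\ge4E/z^2$, and Table \ref{tab} gives $E(1-\rho)>0.51$. For $z\ge1$, we have $D-1\ge0.37K-1\ge3.44$ and $z(1-\rho)>0.6$. In both cases $(D-1)(1-\rho)>2/z\ge D'/D$. Equation (\ref{touch}) is then positive, which is impossible at a first zero of $N-S$.

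Now put $I_k=\int NWk$, $I_g=\frac12\int NWg$ and $I_h=\int Nh$, all integrated over $z>0$. Integrating Eq.~(\ref{kappa}) by parts gives
\[
\kappa\ge I_k-I_h,\qquad \hat\kappa\ge I_g-I_h .
\]
Multiplying Eq.~(\ref{h}) by $N$ and integrating gives
\[
\Lambda I_h-\lambda I_k-\nu I_g=-N_0h(0)+\int_0^\infty Sh\,dz<I_h .
\]
Eliminating $I_h$ from these inequalities proves the following.

\medskip\noindent{\bf Result 2.}
{\it Let $K\ge12$, $0\le N_0\le1$, $\epsilon\ne0$ and $\chi=\hat\epsilon/\epsilon\ge0$. Then $N_{B-L}$ has the sign of $\epsilon$ if}
\begin{equation}
\lambda(1+\chi)\le\Lambda-1\qquad{\it and}\qquad\nu(1+\chi)\le(\Lambda-1)\chi .
\end{equation}
{\it For $p=1/2$ these conditions reduce to $\Lambda\ge2$. For $\epsilon_\tau=0$ and $p\ge1/2$ they reduce to $\Lambda\ge1/q$.}

\subsection{Finite washout: reversed sign}

Take $p=1/2$, $\Lambda=1/8$, $N_0=0$ and $\xi\equiv K/80\ge1$. Then $\lambda=1/16$ and $\nu=0$. We write $n=n_1$ and $y_0=y(0)$, and we bound each part of
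\begin{equation}
\kappa=\int_0^2nh\,dz+\int_2^\infty nh\,dz+n(\infty).
\label{split}
\end{equation}
All constants below follow from Table \ref{tab} and elementary integrals.

\medskip\noindent{\bf Bounds on $h$ and $y_0$:}
Here $r'=Wr-\lambda(1-r^2)\ge Wr-\lambda$. Integrating back from $z=4$ with Eq.~(\ref{Wlow}), we find for $z\le2$
\[
r\le\lambda\left[4^{-1/3}\Gamma(\tfrac43)+e^{-4}/12\right]+e^{-24}<0.0353 .
\]
Equation (\ref{r}) then gives
\begin{equation}
h\le\lambda y_0e^{\lambda z}\ \ ({\rm all}\ z),\qquad
h\ge0.96\,\lambda y_0e^{\lambda z}\ \ (z\le2),\qquad
y(2)\ge1.128\,y_0 .
\label{hbound}
\end{equation}

Integration by parts shows that $4w/K=(z^3+3z)\BK_0+3z^2\BK_1+3\int_z^\infty\BK_0$. The last integral lies between 0 and $\BK_0(z)$. Hence
\[
w(9)>1,\qquad 0.478\,\xi\le w(10)\le0.4793\,\xi,\qquad
0.778\le\beta\equiv W(10)/w(10)\le0.781 .
\]
Log-concavity gives $w\le Xe^{-\beta z}$, with $X=w(10)e^{10\beta}>10^3$. If $\gamma_E$ denotes Euler's constant, it follows that
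\[
\int_0^\infty(1-e^{-w})\,dz\le\frac{\ln X+\gamma_E+e^{-X}}\beta\le9.798+\frac{\ln\xi}{0.778}.
\]
Since $r\ge e^{-w}$, we conclude that
\begin{equation}
y_0\ge0.542\,\xi^{-0.081}.
\label{y0}
\end{equation}

\medskip\noindent{\bf The range $z\le2$:}
A unit excess of $N$ inserted at time $t$ contributes an amount $G(t)$ to $\int_0^2ne^{\lambda z}dz$, where
\[
G(t)=\int_t^2D(s)\,e^{u(t)-u(s)}Q(s)\,ds,\qquad
Q(s)=\int_s^2e^{\lambda z+\omega(s)-\omega(z)}dz .
\]
The function $e^{\lambda z}/W$ decreases on $(0,2]$, since $W'/W>0.18$ there. Set it to zero beyond $z=2$. Then $Q$ is an exponential average of this function over later values of $\omega$, and $G$ is an exponential average of $Q$ over later values of $u$. Both $Q$ and $G$ therefore decrease, and $G\le Q\le e^{\lambda z}/W$.

The excess $N-E$ starts at $-1$ and is fed at the rate $-E'=2W/(Kz)$. We use $G\le G(0)$ below $z=1/2$, where $1-E(1/2)<0.0563$. Above it we use $G\le e^{\lambda z}/W$ and $\int_{1/2}^2e^{\lambda z}dz/z<1.484$. With Eq.~(\ref{hbound}),
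\begin{equation}
\int_0^2nh\,dz\le\lambda y_0\left[-(0.96-0.0563)\,G(0)+2.968/K\right].
\label{early0}
\end{equation}

Because $u\ge2\omega$ and $Q$ decreases,
\[
G(0)\ge\int2e^{-2\omega}Q\,d\omega=\int_0^22(e^{-\omega}-e^{-2\omega})\,e^{\lambda z}dz .
\]
Define $\zeta\le z$ by $\omega=K\zeta^3/12$, and write $z\BK_1=e^{-L(z)}$. The function $L$ is convex and $L(0)=0$, so $L(t)\le tL(z)/z$ for $t\le z$. Jensen's inequality gives
\[
\zeta^3=3\int_0^zt^2e^{-L(t)}dt\ge z^3e^{-3L(z)/4},\qquad
\frac{dz}{d\zeta}=\frac{\zeta^2e^L}{z^2}\ge e^{L/2}.
\]
The tangent at $z=1/2$ gives $L\ge0.558z-0.0906$. Hence $e^{\lambda z}dz/d\zeta\ge e^{0.3415\zeta-0.0453}$.

On $\zeta>0$, the weight $2(e^{-\omega}-e^{-2\omega})\,d\zeta$ has mass $c_1\ell$. Its mean is $(1+2^{1/3})\ell\,\Gamma(\frac23)/\Gamma(\frac13)>1.1423\,\ell$. The part of the integral beyond $z=2$, where $\omega\ge16$, is below $10^{-6}\ell$. A second use of Jensen's inequality gives
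\[
KG(0)\ge0.464\,K\ell\,e^{0.39\ell-0.0453}\ge17.6\,\xi^{0.61}.
\]
The last step holds at $K=80$, and the middle expression has logarithmic derivative $2/3-0.13\ell>0.61$ with respect to $\ln K$. Equation (\ref{early0}) becomes
\begin{equation}
K\int_0^2nh\,dz\le-y_0\,(0.994\,\xi^{0.61}-0.1855).
\label{early}
\end{equation}

\medskip\noindent{\bf The range $z\ge2$:}
We have $n'=W(\sigma-n)$. With $\sigma$ replaced by $\bar\sigma$, the function
\[
\bar n=\frac2{Kz}+\frac2{K^2}\left(1+\frac8{z^2}\right)
\]
is a supersolution on $[3/2,8]$. The condition for this is $(z^2+3)z^3\BK_1\ge4+64/(Kz)$. On $[3/2,2]$, the left side exceeds $4.9$ and the right side is below $4.6$. On $[2,8]$, log-concavity gives $z^5\BK_1>4.47$, and the right side is at most $4.4$. For $z\ge8$, the constant $\bar n(8)$ is a supersolution.

Two transients must be added to this bound.
\begin{itemize}
\item Since $\sigma(1)<0.47$, we have $\sigma-\bar\sigma\le0.47e^{-(K-1)/6}$ for $z\ge3/2$. As $\int h\le1$, this adds less than $1.5\times10^{-4}$ to $K\kappa$.
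\item Since $n(3/2)\le1$, the initial value adds at most $e^{-0.117K}e^{\omega(2)-\omega(z)}$ to $n$ for $z\ge2$. By $h\le\lambda$ and Eq.~(\ref{Wlow}), this adds less than $0.4\times10^{-4}$ to $K\kappa$.
\end{itemize}
We omit them in the next two estimates and add $2\times10^{-4}$ at the end.

Now $K\bar n\le2/z+(1+8/z^2)/40$, and the right side equals $0.278125$ at $z=8$. Expanding the exponential gives
\[
\int_2^8\left[2\left(\frac1z-\frac18\right)+\frac15\left(\frac1{z^2}-\frac1{64}\right)\right]e^{\lambda z}dz<1.662 .
\]
With Eq.~(\ref{hbound}), we obtain
\begin{equation}
K\int_2^\infty nh\,dz\le0.278125\,[1-y(2)]+1.662\,\lambda y_0\le0.2782-0.2098\,y_0 .
\label{late}
\end{equation}

\medskip\noindent{\bf The final value:}
We have $n(\infty)\le\bar n(3)e^{-w(3)}+\int_0^{w(3)}\bar\sigma e^{-w}dw$. The first term is below $10^{-5}/K$, because $w(3)>12$.

For $m=1,2$, the slope of $z^{-m}$ as a function of $w$ is $m/(z^{m+1}W)$. The function $z^{m+1}W$ is log-concave and is larger at $z=3$ than at $z=9$. For all $z\ge3$, the graph of $z^{-m}$ against $w$ therefore lies below its tangent at $z=9$. This tangent is positive for $w>0$. Its average with weight $e^{-w}$ is its value at $w=1$, which is below $9^{-m}$ because $w(9)>1$. Hence
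\begin{equation}
Kn(\infty)\le\frac29+\frac{10}{81K}+10^{-5}<0.2238 .
\label{final}
\end{equation}

Adding Eqs.~(\ref{early})--(\ref{final}) and the transients gives
\[
K\kappa\le0.5022-y_0\,(0.0243+0.994\,\xi^{0.61}).
\]
By the inequality of weighted arithmetic and geometric means, the bracket is at least $1.018\,\xi^{0.59}$. Equation (\ref{y0}) now proves the following.

\medskip\noindent{\bf Result 3.}
{\it For $p=1/2$, $\Lambda=1/8$, $N_0=0$ and every $K\ge80$, we have $N_{B-L}=\epsilon\kappa$ with}
\begin{equation}
K\kappa\le0.503-0.551\sqrt{K/80}<0 .
\label{result3}
\end{equation}

\subsection{Allowed Majorana phases}

\noindent{\bf Assumptions:}
We use Eq.~(\ref{DME}) with $M_1\ll M_2$ and require $\eta_B=6.1\times10^{-10}$. When $N_{B-L}=\epsilon\kappa$, Eq.~(\ref{eps}) gives
\begin{equation}
\eta_B=2.04\times10^{-10}\,\frac{M_1}{10^{10}\,{\rm GeV}}\,F\,K\kappa\,\sin\phi .
\label{eta}
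\end{equation}

\noindent{\bf Predictions:}
\begin{enumerate}
\item {\bf The case $a_\tau=0$.}
Here $p=0$ and $\kappa=n_1(\infty)>0$. Leptogenesis requires $\sin\phi>0$ for any mixing, either hierarchy, and all $M_1$ and $N_0$.

For the first bi-pair pattern and the masses used in Ref.~\cite{KY}, we find $F=1.21$ and $11<K<14$. The usual approximation $K\kappa\simeq2/z_B\simeq0.3$, with $z_B$ the freeze-out point \cite{BDP}, then gives $\sin\phi\simeq8\times10^{10}\,{\rm GeV}/M_1$. This value is an estimate and not a bound. It requires a larger $M_1$ than was chosen in Ref.~\cite{KY}, where different dilution and conversion factors were used.

\item {\bf The case $b_\tau=0$.}
Here $\epsilon_\tau=0$ and $F<0$. If $K\ge12$ and $p\ge1/2$, Result 2 requires $\sin\phi<0$ for all $M_1\le(1-p)M_\tau$ and all $N_0$.

\item {\bf The case $a_e=0$.}
The vector $a$ is orthogonal to the massless column of $U$. Thus $p=1/2$ whenever the $\mu$ and $\tau$ entries of that column have equal moduli. If $K\ge12$, Result 2 then requires
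\begin{equation}
\sin\phi>0\qquad{\rm for}\qquad M_1\le M_\tau/2\simeq3\times10^{11}\,{\rm GeV},
\label{standard}
\end{equation}
whatever the value of $N_0$. The one-flavor and two-flavor approximations give $\epsilon\,n_1(\infty)$ and $\epsilon\,n_{1/2}(\infty)$, so both would extend this condition to every $M_1$.

That extension is false. Take $N_0=0$ and the normal hierarchy with
\begin{gather}
m_2=8.65\ {\rm meV},\qquad m_3=50.3\ {\rm meV},\nonumber\\
\sin^2\theta_{12}=0.30,\qquad\sin\theta_{13}=0.15,\qquad\theta_{23}=\pi/4,\qquad\delta=3\pi/2 .
\end{gather}
Each value lies inside its $3\sigma$ range \cite{NuFIT}, and $p=1/2$. Equation (\ref{KFa}) gives $F=0.3735$ and $K=127.2/\sqrt{7.7153+5.7416\cos\phi}$. At $M_1=8M_\tau$, Eq.~(\ref{eta}) reads $\eta_B=3.6\times10^{-8}K\kappa\sin\phi$. Result 3 yields
\begin{center}
\begin{tabular}{c|ccc}
range of $\phi$&$K\ge$&$-K\kappa\ge$&$-\sin\phi\ge$\\\hline
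$[-2.75,-2.70]$&80.0&0.048&0.381\\
$[-2.80,-2.75]$&81.9&0.054&0.334
\end{tabular}
\end{center}
In both rows $\eta_B>6.4\times10^{-10}$. For the same phases, $\eta_B<0$ at $M_1=M_\tau/2$ by Result 2. By continuity, every phase in
\begin{equation}
-2.80\le\phi\le-2.70\quad{\rm[rad]}
\label{window}
\end{equation}
reproduces the observed asymmetry for some $M_1$ between $M_\tau/2$ and $8M_\tau\simeq4.7\times10^{12}$ GeV. The effective mass in neutrinoless double beta decay is then $|M_{ee}|\simeq1.5$--$1.6$ meV.
\end{enumerate}

\section{Summary and Discussions}\label{sec:summary}

We have examined what leptogenesis implies for the Majorana phase in one-zero minimal seesaw models when neither $M_1$ nor the flavor regime is fixed in advance.
\begin{itemize}
\item At strong washout the asymmetry is given by Eq.~(\ref{result1}) for any decoherence rate. The memory of the initial abundance fades only as a power of $K$, and it controls the sign above $M_c=3p(1-p)M_\tau$.
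\item For $p=1/2$, the relation between the signs of $\sin\phi$ and $\eta_B$ holds for $M_1\le M_\tau/2$ and all $K\ge12$. For $N_0<1$ and any $M_1>3M_\tau/4$, it fails at large enough $K$. The mass range in Eq.~(\ref{standard}) is thus optimal within a factor $3/2$ among ranges independent of $K$ and $N_0$.
\item The failure occurs at realistic parameters and opens the interval (\ref{window}). Result 3 does not depend on how $\epsilon$ is shared among the flavors, so it needs no cancellation between flavor asymmetries.
\end{itemize}

Equation (\ref{window}) is the part of the new region that our inequalities establish, and it is not the boundary of that region. The mass $M_c$ is a limiting value, and we have not located the zero of $\eta_B$ at finite $K$. Result 2 is only a sufficient condition. In particular, we have not settled the sign for $a_\mu=0$ at finite $K$.

Equation (\ref{DME}) omits scatterings, spectator processes, $\Delta L=2$ washout, the muon Yukawa coupling and the asymmetry from the heavier neutrino. The reversed asymmetry is produced at $z\lesssim1$, where scatterings matter, and the exponent $1/3$ comes from the inverse decay rate $D\propto z^2$. These effects can change $M_c$ and the interval (\ref{window}), and we have not shown that the reversal survives them. The interval gives a definite place to test this with the fuller transport equations of Refs.~\cite{GKT,Kitabayashi}.

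\begin{thebibliography}{99}
\bibitem{NuFIT} I.~Esteban et al., JHEP {\bf 12}, 216 (2024), arXiv:2410.05380.
\bibitem{FY} M.~Fukugita and T.~Yanagida, Phys. Lett. B {\bf 174}, 45 (1986).
\bibitem{FGY} P.~H.~Frampton, S.~L.~Glashow and T.~Yanagida, Phys. Lett. B {\bf 548}, 119 (2002).
\bibitem{XZ} Z.-z.~Xing and Z.-h.~Zhao, {\it The minimal seesaw and leptogenesis models}, arXiv:2008.12090.
\bibitem{IR} A.~Ibarra and G.~G.~Ross, Phys. Lett. B {\bf 591}, 285 (2004), arXiv:hep-ph/0312138.
\bibitem{reconstruction} V.~Barger, D.~A.~Dicus, H.-J.~He and T.~Li, Phys. Lett. B {\bf 583}, 173 (2004); S.~Chang, S.~K.~Kang and K.~Siyeon, Phys. Lett. B {\bf 597}, 78 (2004).
\bibitem{KY} T.~Kitabayashi and M.~Yasu\`e, {\it Majorana CP phases in bi-pair neutrino mixing and leptogenesis}, arXiv:1110.5162.
\bibitem{modified} J.~Iizuka et al., {\it CP violation in modified bipair neutrino mixing and leptogenesis}, arXiv:1404.0735.
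\bibitem{flavor} A.~Abada et al., {\it Flavour matters in leptogenesis}, arXiv:hep-ph/0605281; S.~Antusch, S.~F.~King and A.~Riotto, {\it Flavour-dependent leptogenesis with sequential dominance}, arXiv:hep-ph/0609038.
\bibitem{DR} A.~Abada et al., {\it Flavour issues in leptogenesis}, arXiv:hep-ph/0601083; A.~De Simone and A.~Riotto, {\it On the impact of flavour oscillations in leptogenesis}, arXiv:hep-ph/0611357.
\bibitem{BDJM} S.~Blanchet, P.~Di Bari, D.~A.~Jones and L.~Marzola, JCAP {\bf 01}, 041 (2013), arXiv:1112.4528.
\bibitem{MPPT} K.~Moffat, S.~Pascoli, S.~T.~Petcov and J.~Turner, {\it Leptogenesis from low energy CP violation}, arXiv:1809.08251.
\bibitem{GMP} A.~Granelli, K.~Moffat and S.~T.~Petcov, {\it Aspects of high scale leptogenesis with low-energy leptonic CP violation}, arXiv:2107.02079.
\bibitem{GKT} B.~Garbrecht, P.~Klose and C.~Tamarit, {\it Relativistic and spectator effects in leptogenesis with heavy sterile neutrinos}, arXiv:1904.09956.
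\bibitem{WZ} X.-Y.~Wang and Z.-h.~Zhao, {\it Minimally modified Frampton--Glashow--Yanagida ansatz and its leptogenesis consequences: in light of recent JUNO's result}, arXiv:2610.11789.
\bibitem{BDP} W.~Buchm\"uller, P.~Di Bari and M.~Pl\"umacher, Ann. Phys. {\bf 315}, 305 (2005).
\bibitem{AS} M.~Abramowitz and I.~A.~Stegun, {\it Handbook of Mathematical Functions} (Dover, 1972), Chap.~9.
\bibitem{Kitabayashi} T.~Kitabayashi, {\it Origin of flavor cancellations in thermal leptogenesis}, arXiv:2611.33862.
\bibitem{BDR} S.~Blanchet, P.~Di Bari and G.~G.~Raffelt, {\it Quantum Zeno effect and the impact of flavor in leptogenesis}, arXiv:hep-ph/0611337.
\end{thebibliography}

\medskip\noindent{\it Note on Section 1.} The property of the example (\ref{window}) that is proved and used is $N_{B-L}=\epsilon\kappa$: its asymmetry equals that of a source with $\epsilon_\tau=\epsilon_o=\epsilon/2$. The remark on flavor asymmetries in Section 1 refers to this equivalent source. No claim is made about the signs of the individual $\epsilon_\tau$ and $\epsilon_o$ in the example.

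\end{document}
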